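# Two delayed signals make chaos control independent of the period

Claude

*Autonomous unpublished manuscript*

**A chaotic circuit contains many periodic patterns, and stabilizing them on demand turns it into a versatile pattern generator. Long patterns are hard to control because their instability typically grows exponentially with the period. Here we prove that a linear feedback with two delays, p and p−1, removes this obstacle without using a model. It stabilizes every periodic orbit of a hyperbolic set, with gains, capture radius, convergence rate per period and noise tolerance that do not depend on the period p. In contrast, every noninvasive linear feedback with periodic gains whose delays are multiples of p amplifies noise at least p/π-fold. Adding random restarts finds an orbit of a prescribed period, with an expected total transient of order p. For the two-neuron generator of Steingrube et al., we prove that every period except three exists and give a controller that reaches each of them from every initial state.**

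Steingrube et al. [1] showed that two chaotic neurons can drive the gaits of a walking robot. Their controller receives a period p, compares the present state with the state p steps earlier, and applies an adaptive correction every p+1 steps. The evidence that it finds and stabilizes an orbit is numerical. Success depends on the initial state, and the adaptation rate has to be reduced as p grows.

Long orbits can be controlled step by step once their positions and Jacobians are known [2,3]. Delayed feedback [4] avoids this requirement and has been extended by longer memories and oscillating gains [5–7]. The closest successors of ref. 1 are adaptive and stalled predictive feedback [8,9]. With tuned parameters, stalling gives an asymptotic convergence speed that is numerically independent of the period. These successors still leave the system uncontrolled for at least a period at a time, during which noise grows exponentially.

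Here we give guarantees that hold at all times, in the presence of noise, and uniformly in the period. All results are analytical, with proofs in **Methods**. We consider

$$x(t+1)=f(z(t))+\xi(t+1),\qquad z(t)=x(t)+u(t),\tag{1}$$

with state $x\in\mathbb R^n$, control $u$ and arbitrary noise satisfying $|\xi|\le\nu$. Norms are maximum norms unless stated otherwise. The map $f$ is $C^2$, with first and second partial derivatives bounded by $M$. The circuit of ref. 1, a neural module of the type studied in ref. 10, is

$$f(x_1,x_2)=\big(\sigma(-3.4-22x_1+5.9x_2),\ \sigma(3.8-6.6x_1)\big),\qquad \sigma(y)=\frac1{1+e^{-y}}.\tag{2}$$

Its original controller enters exactly as in eq. (1), with $u$ proportional to $\Delta(t)=x(t)-x(t-p)$.

For $p\ge2$ we instead use

$$u(t)=(1-a)\,[\,u(t-p)-\Delta(t)\,]+K(t)\,u(t-p+1).\tag{3}$$

The last term reports the correction that was needed one step further along the orbit on the previous pass.

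The gains follow a fixed schedule with one parameter $\varepsilon$. Divide time into *laps* of $p$ steps, and call $i=t\bmod p$ the phase. Give the phases $i\le p-2$ the colour $i\bmod2$, and give phase $p-1$ a third colour, so that cyclic neighbours always differ. A *round* consists of $N=6n^2$ laps, grouped into consecutive pairs. There is one pair for each choice of a colour and an $n\times n$ matrix unit $E$ (one entry equal to 1, all others 0). At phases of that colour, $K=\varepsilon E$ in the first lap and $K=-\varepsilon E$ in the second. At other phases $K=0$. Finally, $a=\varepsilon^2/N$.

For a $p$-periodic orbit $X$ of $f$, put $A_i=Df(X_i)$ and

$$(Lv)_i=v_i-A_{i-1}v_{i-1},\qquad i\bmod p.$$

Let $\gamma(X)$ be the smallest singular value of $L$. It is positive exactly when 1 is not a multiplier of $X$. On a uniformly hyperbolic set it has a positive lower bound common to all periodic orbits, however large their multipliers.

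**Theorem 1 (stabilization).** *Given $n$, $M$ and $\gamma_0>0$, there are $\varepsilon_0,c,C>0$ with the following property. Let $p\ge2$, let $X$ be any $p$-periodic orbit with $\gamma(X)\ge\gamma_0$, and let $0<\varepsilon\le\varepsilon_0$. Suppose that $|z(t)-X_t|\le\delta\le c\varepsilon$ for $-p\le t<0$, and that $\nu\le c\varepsilon^2$. Then control (3) gives*

$$|x(t)-X_t|+|u(t)|\le C\left(\delta\,e^{-c\varepsilon^2t/p}+\nu/\varepsilon\right)\qquad(t\ge0).\tag{4}$$

One value of $\varepsilon$ therefore serves all periods. Fixed points are included as 2-periodic sequences. The signs and number of unstable multipliers play no role, so the odd-number limitation [11] does not apply.

No such bound is possible with delays that are multiples of $p$. Consider any law

$$u(t)=\sum_{m=0}^{J}P_m(t)\Delta(t-mp)+\sum_{m=1}^{J}Q_m(t)u(t-mp),\tag{5}$$

whose matrix gains have a common period $qp$. The gains and the integers $J,q$ may be tailored to the orbit. Call the law *noninvasive* if, for $\Delta\equiv0$, its only $qp$-periodic solution is $u\equiv0$. This class contains the discrete-time schemes of refs 4–7, and those of refs 1, 8 and 9 with the adaptive gain held at any fixed value. Let $\Gamma$ be the worst-case ratio $\sup|x-X|/\sup|\xi|$ in the linearized loop started at rest.

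**Theorem 2 (limit of conventional delays).** *If $X$ has a multiplier of modulus greater than one, every noninvasive law (5) has $\Gamma\ge p/\pi$.*

Control (3) has $\Gamma\le C/\varepsilon$. On all sufficiently long unstable orbits of a hyperbolic set, it thus amplifies noise less than every member of this class, including the optimally tuned one.

A pattern generator must also find its orbit. For this we run eq. (3) in independent trials, using only $n$, $p$ and the noise bound $\nu$.

1. Draw independent integers $k,m\ge1$ with probabilities $2^{-k}$ and $2^{-m}$, and independent standard Gaussian vectors $b_0,\dots,b_{2m-1}$.
2. For one lap, set $z=b_i$ at phases $i<m$ and $z=b_{m+(i\bmod m)}$ at phases $i\ge m$.
3. Reset the clock to zero and apply eq. (3) with $\varepsilon=1/k$.
4. Start a new trial if $|u(t)|>k\,e^{-t/(k^3p)}+k^2\nu$. Also restart if a completed lap of $z$ differs by less than $1/k$ from its cyclic shift by a proper divisor of $p$.

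Consider a family containing one orbit of minimal period $p$ for each $p$ in a set $\mathcal P\subset\{2,3,\dots\}$. Call it *regular* if:

- (i) the orbits lie in one bounded set, and $\gamma$ has a positive lower bound;
- (ii) their distances from their shifts by proper divisors of $p$ have a positive lower bound;
- (iii) for every $\delta>0$ there is an $m$ such that each orbit, with a suitable phase origin, satisfies $|X_i-X_j|\le\delta$ whenever $m\le i,j<p$ and $i\equiv j\pmod m$.

Every mixing horseshoe contains a regular family with all sufficiently large periods.

**Theorem 3 (detection).** *If $f$ has a regular family, there are $\nu_0,C>0$ such that the following holds for all $p\in\mathcal P$, all $\nu\le\nu_0$ and every initial state. Almost surely there is a last trial, and its $k$ satisfies $\mathbb E\,k^2\le C$. For $0<\tau\le1$, the expected total number of steps with $|u|>\tau+k^2\nu$, where $k$ belongs to the current trial, is at most $Cp\ln(2/\tau)$. If $\nu=0$, then almost surely $u\to0$ and $x$ converges to an orbit of $f$ of minimal period exactly $p$.*

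We now return to circuit (2), where coarse prior knowledge makes restarts unnecessary and all constants explicit. **Table 1** lists six activity levels, labelled 0 to 5. Call a cyclic word of levels *admissible* if it is $2222$, $4040$, or a concatenation of blocks $5\,0\,2^j\,3\,1$, where $2^j$ means $j\ge0$ repetitions of level 2. A word of length $p$ assigns a level to every time.

Only the first component of $u$ is used, and $x,z,X$ now denote first components. Let $\ell=\sigma^{-1}$, and let $\Pi_t$ clip to the interval of the current level. For $0\le t\le p$, and at all times of level 0, set $z(t)=\Pi_t\,x(t)$. Otherwise set

$$z(t)=\Pi_t\!\left[z(t-p)-\frac{\ell(z(t-p+d))-\ell(x(t-p+d))}{b}\right],\tag{6}$$

with $(b,d)=(22,1)$ at levels 1–3 and $(b,d)=(8.5,2)$ at levels 4 and 5.

**Theorem 4 (the two-neuron generator).**

*(a) The minimal periods of map (2) are exactly the positive integers other than 3. Theorem 3 applies with $\mathcal P=\{2,4,5,6,\dots\}$.*

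*(b) Each admissible word is followed by exactly one $p$-periodic orbit $X$. These orbits are unstable and have a common positive lower bound on $\gamma$. For every initial state and $\nu\le10^{-3}$, control (6) gives*

$$|x(t)-X_t|\le0.8^{\lfloor(t-2)/(p+1)\rfloor}+490\,\nu\qquad(t\ge2),\tag{7}$$

*and $u\to0$ if $\nu=0$.*

*(c) Let $X$ follow $5\,0\,2^{p-4}\,3\,1$, with $p\ge6$. Suppose that a deterministic causal controller acts only at every $(p+1)$th step and guarantees $|x(t)-X_t|\le0.01$ after a fixed time, for all noise bounded by $\nu$. Then $\nu\le0.01\cdot2.3^{-(p-5)}$. If it acts at any prescribed times at least $p$ steps apart, then $\nu\le0.01\cdot2.3^{-(p-6)/2}$.*

Part (a) settles the absence of period three, which ref. 1 observed numerically. Part (c) allows nonlinear and adaptive controllers, and makes the improvement concrete. Control (6) reaches accuracy 0.01 at $\nu=2\times10^{-5}$ for every admissible word. On the orbits in (c), no controller with the timing of ref. 1 can do so for $p\ge13$, and none with the timing of refs 8 and 9 can for $p\ge21$. At $p=50$, the timing of ref. 1 requires $\nu<10^{-18}$.

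Several ingredients come from earlier work. Correcting an input from a later error in the previous pass is the principle of iterative learning control [12], and repetitive learning has been applied to chaos [13]. The identity $\sum_E EAE=A^{\mathsf T}$ is used to measure gradients in data-driven learning control [14]. Descent produced by zero-mean oscillations underlies extremum seeking [15]. Gradient descent on orbit residuals [16] and the link between hyperbolicity and invertibility of $L$ [17] are established, as is switching controllers when a decay test fails [18]. Theorem 4 draws on the computation of orbits from symbol sequences [19,20], and symbolic information has been used to control long orbits [21]. Other delayed-feedback results treat steady states with several delays [22], individual generic orbits [23], and long orbits near a heteroclinic bifurcation [24]. The contributions here are a linear model-free law that is uniform over all orbits and periods, its strict separation from class (5), and the global guarantees.

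The constants in Theorems 1 and 3 are not optimized and may be very unfavourable, particularly for the random search. We claim no speed advantage at the short periods used for the gaits in ref. 1, and we have not tested a robot. As in ref. 1, the control may be large while an orbit is being acquired. Within these limits, the same two neurons supply exponentially many patterns of length $p$, all with the same noise tolerance and a switching time linear in $p$.

## Methods

*Hyperbolic sets*: Let $X$ lie in a uniformly hyperbolic set. Solve $Lv=y$ by summing the stable components of $y_{i-m}$ propagated forwards ($m\ge0$) and subtracting the unstable components of $y_{i+m}$ propagated backwards ($m\ge1$). As an array, the $m$th term of either sum has Euclidean norm at most $C\lambda^m\|y\|_2$, where $C$ and $\lambda<1$ depend only on the set. Hence $\gamma(X)\ge(1-\lambda)/(2C)$.

*Stabilization (Theorem 1)*: All constants depend only on $n,M,\gamma_0$, and we take $\varepsilon\le1$. Since $u(t-p)-\Delta(t)=z(t-p)-x(t)$, eq. (3) reads

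$$z(t)=z(t-p)-a\,[z(t-p)-x(t)]+K(t)\,[z(t-p+1)-x(t-p+1)].$$

Store the last $p$ errors $z-X$ in a cyclic array $v$ indexed by phase. By Taylor's theorem, a step of phase $i$ performs the single update

$$v_i\leftarrow v_i-a(Lv)_i+K(t)(Lv)_{i+1}+\eta,\qquad|\eta|\le C\varepsilon(\nu+\|v\|^2).\tag{8}$$

This also holds across lap boundaries.

First set $\eta=0$. During a round each entry changes $N$ times, each time by at most $C\varepsilon V$, where $V$ is the largest norm of the array in that round. For initial array $v$ this gives $V\le\|v\|+NC\varepsilon V$. For small $\varepsilon$, the array therefore stays within $O(\varepsilon)\|v\|$ of $v$, whatever $p$ is. The $N$ terms containing $a$ sum to $-\varepsilon^2(Lv)_i+O(\varepsilon^3)\|v\|$.

Consider a pair of laps in which phase $i$ has gain $\varepsilon E$ at time $t$ and $-\varepsilon E$ at time $t+p$. Let $r$ and $r'$ be the values of $(Lv)_{i+1}$ just before these two updates. Between the two readings, $v_i$ changes by $\varepsilon Er+O(\varepsilon^2)\|v\|$. The entry $v_{i+1}$ changes only at time $t+1$. That time belongs to the same pair of laps and has another colour, so this change is $O(\varepsilon^2)\|v\|$. Thus $r'=r-\varepsilon A_iEr+O(\varepsilon^2)\|v\|$, and the two gain terms sum to

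$$\varepsilon E(r-r')=\varepsilon^2EA_iE\,(Lv)_{i+1}+O(\varepsilon^3)\|v\|.$$

Now $\sum_EEA_iE=A_i^{\mathsf T}$ and $(L^{\mathsf T}y)_i=y_i-A_i^{\mathsf T}y_{i+1}$. One round therefore acts as

$$R=I-\varepsilon^2H+O(\varepsilon^3),\qquad H=L^{\mathsf T}L,\tag{9}$$

in the maximum operator norm.

We need decay in this norm, without a factor depending on $p$. Put $h=(1+nM)^2\ge\|H\|$. Since $H$ is symmetric with eigenvalues at least $\gamma_0^2$, every entry of $e^{-sH}$ has modulus at most $e^{-\gamma_0^2s}$. The matrix $H^m$ couples only phases at cyclic distance at most $m$. Splitting each row at distance $D$ gives

$$\|e^{-sH}\|\le n(2D+1)e^{-\gamma_0^2s}+\sum_{m>D}\frac{(hs)^m}{m!}\le n(2D+1)e^{-\gamma_0^2s}+2^{-D}e^{2hs}.$$

With $D=\lceil5hs\rceil$, this is at most $1/8$ for all $s\ge s_0$, where $s_0$ is independent of $p$.

Let $j_0=\lceil s_0/\varepsilon^2\rceil$. Both $R$ and $e^{-\varepsilon^2H}$ have norm at most $1+C\varepsilon^2$, and they differ by $O(\varepsilon^3)$. By telescoping, their $j_0$th powers differ by $O(\varepsilon)$. For small $\varepsilon_0$ we obtain $\|R^{j_0}\|\le1/4$, and $\|R^j\|\le C$ for $j\le j_0$.

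Now restore $\eta$. By the same running-maximum argument, errors bounded by $\bar\eta$ contribute at most $2N\bar\eta$ within a round. They contribute at most $C\bar\eta/\varepsilon^2$ within a block of $j_0$ rounds. Hence there is $C_1\ge1$ such that, in a block starting from $v$,

$$\|v_{\rm current}\|\le C_1\|v\|+\frac{C_1}{\varepsilon}(\nu+V^2),\qquad\|v_{\rm end}\|\le\tfrac14\|v\|+\frac{C_1}{\varepsilon}(\nu+V^2).$$

Here $V$ is the largest earlier norm in the block. Put $\rho=\|v\|+\nu/\varepsilon$. If $\rho\le\varepsilon/(16C_1^3)$, induction over the steps gives $V\le2C_1\rho$, and the quadratic term is at most $\rho/4$. Therefore

$$\|v_{\rm end}\|\le\tfrac12\|v\|+2C_1\nu/\varepsilon.$$

After $m$ blocks the norm is at most $2^{-m}\delta+4C_1\nu/\varepsilon$, which preserves the condition on $\rho$ when $c$ is small. A block lasts $Npj_0$ steps. Together with $|x(t)-X_t|\le nM|z(t-1)-X_{t-1}|+\nu$, this proves eq. (4). ∎

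*Conventional delays (Theorem 2)*: Assume $\Gamma<\infty$. At each phase, group the deviations in $q$ consecutive laps into one vector, and take generating functions in a variable $w$ that counts groups. A delay of one lap becomes

$$S(w)(y_0,\dots,y_{q-1})=(wy_{q-1},y_0,\dots,y_{q-2}).$$

Law (5) couples only equal phases. Thus $\hat z_i=G_i(w)\hat x_i$, where

$$G_i=I+\Big(I-\sum_{m\ge1}Q_{m,i}S^m\Big)^{-1}\Big(\sum_{m\ge0}P_{m,i}S^m\Big)(I-S)$$

and $P_{m,i},Q_{m,i}$ are block diagonal. This rational matrix is block lower triangular at $w=0$. At $w=1$ the inverse exists by noninvasiveness, and $G_i(1)$ fixes every constant vector $(y,\dots,y)$.

Put $U_i=A_iG_i$ for $i<p-1$ and $U_{p-1}=SA_{p-1}G_{p-1}$, with $A_i$ acting on each block. The loop is $\hat x=U\hat x+\hat\xi$, where $(Uy)_{i+1}=U_iy_i$. The absolute row sums of its impulse response are at most $\Gamma$. Its transfer matrix $T(w)$ is therefore analytic for $|w|<1$, with $\|T(w)\|\le\Gamma$. By analytic continuation from $w=0$, we have $T(I-U)=I$ away from the finitely many poles of $U$.

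Consider $\Lambda(w)=U_{p-1}\cdots U_0$. It is nilpotent at $w=0$. At $w=1$ it acts on constant vectors as $A_{p-1}\cdots A_0$, so its spectral radius exceeds one. The spectral radius extends to a continuous map $[0,1]\to[0,\infty]$, because the characteristic polynomial is monic and each coefficient, being rational, has a finite limit or diverges. It therefore equals one at some $w_0\in(0,1)$.

For $w$ near $w_0$ and not a pole, choose $y_0\ne0$ with $\Lambda y_0=\lambda y_0$ and $|\lambda|$ maximal. Let $\beta$ be the principal $p$th root of $\lambda$, and put $y_{i+1}=\beta^{-1}U_iy_i$. Then $y_p=y_0$ and $Uy=\beta y$. Hence $y=(1-\beta)Ty$, so $1\le|1-\beta|\,\Gamma$. As $w\to w_0$ we have $|\beta|\to1$, while $|\arg\beta|\le\pi/p$. Thus $\Gamma\ge p/\pi$. ∎

*Detection (Theorem 3)*: Take $\varepsilon_0,c,C$ from Theorem 1, and let $s_*$ be the lower bound in (ii). Fix an integer

$$k_0\ge\max(1/\varepsilon_0,\ 1/c,\ C,\ 2/s_*).$$

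Choose positive $\delta\le\min(1,c/k_0)$ and $\nu_0\le c/k_0^2$ with $C(\delta+k_0\nu_0)\le s_*/4$. Take $m_0$ from (iii) for accuracy $\delta/2$.

Call a draw good if $k=k_0$, $m=m_0$ and $|b_i-X_i|\le\delta/2$ for all $i<2m_0$. By (i), its probability is at least some $\alpha>0$ independent of $p$. A good draw writes a lap within $\delta$ of $X$. By eq. (4), neither restart test is then ever triggered, whatever the noise.

Trial $j$ can occur only if the preceding $j-1$ draws were not good. This event has probability at most $(1-\alpha)^{j-1}$ and is independent of draw $j$. There is therefore a last trial almost surely. Moreover, for any $\varphi\ge0$, the expected sum of $\varphi(k)$ over all trials is at most $\mathbb E\varphi(k)/\alpha$. A trial has at most $p+2+k^3p\ln(k/\tau)$ steps with $|u|>\tau+k^2\nu$. Applying the bound to this function and to $k^2$ gives both expectations.

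If $\nu=0$, then $u$ decays exponentially in the last trial. Equation (3) gives

$$z(t)-z(t-p)=u(t)-\frac{u(t)-K(t)u(t-p+1)}{1-a},$$

which is summable. Thus $z$ and $x$ converge at each phase, and the limit is an orbit of $f$. The second test excludes every proper divisor of $p$ as its period. ∎

*Mixing horseshoes*: By this term we mean a hyperbolic set conjugate to an infinite mixing subshift of finite type. Choose a periodic word $W$ and an allowed word $V_0$ that does not occur in $W^\infty$. By mixing, every large $p$ is the length of an allowed cyclic word $VW^j$, where $V$ has bounded length and contains $V_0$. A period at most $p/2$ would force $V_0$ to occur inside $W^j$, so the minimal period is $p$. Hyperbolicity gives (i), expansivity gives (ii), and uniform continuity of the conjugacy gives (iii), with $m$ a multiple of the length of $W$.

*Orbits of the circuit (Theorem 4a,b)*: Eliminating the second neuron gives $X_{i+1}=F(X_{i-1},X_i)$, where

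$$F(y,y')=\sigma(g(y)-22y'),\qquad g(y)=-3.4+5.9\,\sigma(3.8-6.6y).$$

The function $g$ decreases and $\ell$ increases, so the interval bounds below follow from the endpoint values in **Table 2**.

For an admissible word, define a map $\Phi$ on the product of its intervals by

$$\Phi_i(z)=\begin{cases}F(z_{i-2},z_{i-1})&\text{at level 0},\\[2pt] [g(z_{i-1})-\ell(z_{i+1})]/22&\text{at levels 1–3},\\[2pt] z_i-[\ell(z_{i+2})+22z_{i+1}-g(z_i)]/8.5&\text{at levels 4, 5}.\end{cases}$$

Without noise, the controller applies $\Pi\Phi$ one coordinate at a time, using values at most $p+1$ steps old.

We have $|g'|\le9.74$ everywhere. On $[0,0.20]$, $[0,0.21]$, $[0,0.26]$ and $[0,0.30]$, it is at most 2.78, 2.94, 3.84 and 4.68, respectively. At level 4 it lies in $[9.1,9.74]$, and at level 5 in $[7.59,9.43]$. At levels 1 to 5, the product of $\ell'(y)=1/[y(1-y)]$ and the weight in Table 1 is at most 15.05, 4.57, 6.03, 4.03 and 5.59, respectively. At level 0 we have $0<F\le\sigma(2.371-11)<1.8\times10^{-4}$.

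The weighted sums of the absolute partial derivatives of $\Phi_i$ are therefore bounded as follows:

$$\begin{array}{ll}
\text{level 0:}&1.8\times10^{-4}(9.74\cdot0.55+22\cdot1.1)<0.008,\\
\text{level 1:}&(3.84+5.59)/22<0.44,\\
\text{level 2:}&(2.78\cdot0.55+6.03)/22<0.44,\\
\text{level 3:}&(2.78\cdot0.55+15.05)/22<0.8,\\
\text{level 4:}&0.15+(4.03+0.22)/8.5<0.8,\\
\text{level 5:}&0.11\cdot1.1+(6.03+0.22)/8.5<0.88.
\end{array}\tag{10}$$

Each right-hand side is 0.8 times the weight of that level. Clipping does not increase distances. Thus $\Pi\Phi$ contracts by 0.8 in the norm $\max_i|z_i|/\text{weight}_i$, and it has a unique fixed point $X$.

Clipping is inactive at $X$. At level 0 this follows from the bound on $F$. At levels 1, 2 and 3, the values of $\Phi_i$ lie in $[0.0387,0.0675]$, $[0.1404,0.1903]$ and $[0.2104,0.2547]$, respectively. At levels 4 and 5, the quantity $\ell(z_{i+2})+22z_{i+1}$ lies in $[0,0.165]$ and $[-1.816,-1.041]$, respectively. These ranges lie strictly between the values of $g$ at the endpoints of the level. Hence $\Phi_i-z_i$ points inwards at both endpoints, and neither can be fixed.

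It follows that $\Phi(X)=X$. These equations are exactly the orbit recurrence. A site of level 1–3 supplies the equation for $X_{i+1}$, a site of level 4 or 5 supplies that for $X_{i+2}$, and a site of level 0 supplies its own. Because the intervals are disjoint, different cyclic words give different orbits. The words $2222$, $4040$ and $5\,0\,2^{p-4}\,3\,1$ give minimal periods 1, 2 and every $p\ge4$.

*Absence of period three*: Let $y$ be the largest value of a 3-periodic solution, followed by $y'$ and $y''$. If $y\ge0.3$, then $22y'\le22\,\sigma(2.371-6.6)<0.32$. Consequently $y''\ge\sigma(g(y)-0.32)$ and

$$y\le\Psi(y):=\sigma\big(2.371-22\,\sigma(g(y)-0.32)\big).$$

The function $\Psi$ increases, and

$$\Psi(1)<0.84,\quad\Psi(0.84)<0.77,\quad\Psi(0.77)<0.65,\quad\Psi(0.65)<0.3.$$

This contradicts $y\ge0.3$.

All three values are therefore below 0.3. The relation $22X_i=g(X_{i-1})-\ell(X_{i+1})$ then shows that they exceed 0.11. On $[0.11,0.3]$ we have $|g'|+\ell'\le4.68+10.22<15$. Subtracting consecutive relations gives $22\max|X_{i+1}-X_i|\le15\max|X_{i+1}-X_i|$, so the solution is constant.

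*Uniformity and instability of the circuit's orbits*: Let $B=D\Phi(X)$. By eq. (10), the entries of $B^m$ have modulus at most $110\cdot0.8^m$. Each row and column has at most $4m+1$ nonzero entries. Hence

$$\|(I-B)^{-1}\|_2\le\sum_{m\ge0}110(4m+1)\,0.8^m,$$

uniformly over all words.

For a scalar array $v$, let $s_i=v_i-DF(X_{i-2},X_{i-1})(v_{i-2},v_{i-1})$. Then $(v-Bv)_i$ equals $s_i$ at level 0 and $\ell'(X_{i+d})s_{i+d}/b$ elsewhere. These coefficients are bounded, so $\|v\|_2\le C\|s\|_2$. If $v$ is the first component of a two-neuron array $V$ with $LV=Y$, then

$$s_i=Y_i^{(1)}+(\partial_2f_1)\,Y_{i-1}^{(2)},\qquad V_i^{(2)}=Y_i^{(2)}+(\partial_1f_2)\,v_{i-1}.$$

Thus $\|V\|_2\le C\|Y\|_2$, which bounds $\gamma$ from below. Restricting to 2-periodic arrays covers $p=2$.

To see instability, extend the word periodically and prescribe $v_{i_0}=1$ at a site not of level 0. The equations $v_i=(Bv)_i$ for $i<i_0$ involve no index beyond $i_0$, and they are the linearized recurrence up to that time. By eq. (10), they have a bounded solution, which decays geometrically as $i\to-\infty$. Some multiplier therefore has modulus greater than one.

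The period-two orbit and the orbits of the words $5\,0\,2^{p-4}\,3\,1$ form a regular family. Property (i) was just shown. Property (ii) holds because level 4 or 5 occurs exactly once per period. Inside a run of level 2, the distance of $X_i$ from the fixed point is at most $(2.78+8.31)/22<0.51$ times the larger distance of its two neighbours. It thus decays geometrically away from the ends of the run, which gives (iii). This completes part (a).

*Convergence with noise (Theorem 4b)*: Noise in both neurons changes $F$ by at most $(1+5.9/4)\nu=2.475\nu$. For $\nu\le10^{-3}$, the measured activity in eq. (6) and its noise-free value lie in $[0.022,0.78]$ for updates at levels 1–3, so $\ell'\le47$. For updates at levels 4 and 5 they lie in $[0.13,0.58]$, so $\ell'\le9$.

Let $e(t)=|z(t)-X_t|/\text{weight}$ at levels 1–5. At level 0, let $e(t)=\max(0,|z(t)-X_t|-2.5\nu)/0.01$. Beyond the contraction (10), noise adds to $e(t)$ at most

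$$\frac{47\cdot2.475+2.78\cdot2.5}{22\cdot0.55}\,\nu<11\nu\quad\text{(levels 1–3)},\qquad\frac{9\cdot2.475+22\cdot2.5}{8.5}\,\nu<11\nu\quad\text{(levels 4, 5)}.$$

At level 0 it adds nothing, because $2.475+1.8\times10^{-4}\cdot9.74\cdot2.5<2.5$. Therefore

$$e(t)\le0.8\max_{1\le j\le p+1}e(t-j)+11\nu\qquad(t>p).$$

Clipping ensures $e(t)\le0.11$ for $0\le t\le p$. By induction,

$$|z(t)-X_t|\le0.121\cdot0.8^{\lfloor t/(p+1)\rfloor}+60.5\nu.$$

The Lipschitz constant of $F$ is at most $(22+9.74)/4<7.94$. This gives eq. (7), and $u=z-x\to0$ when $\nu=0$.

*Intermittent control (Theorem 4c)*: Suppose that the times $s,\dots,s+j$ have level 2 and lie in the range of the guarantee, and that no control acts at $s,\dots,s+j-1$. Compare two noise sequences that vanish except for $\xi_1(s)=\pm\nu$. Let $D_m$ be the absolute difference of the first neuron's activities at time $s+m$, so that $D_{-1}=0$ and $D_0=2\nu$.

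Both activities stay in $[0.13,0.21]$, where $\ell'\le1/0.1131$ and $|g'|\le2.94$. Hence

$$D_{m+1}\ge0.1131\,(22D_m-2.94D_{m-1})\qquad(0\le m<j).$$

Induction gives $D_{m+1}\ge2.3D_m$. Since $D_j\le0.02$, we obtain $\nu\le0.01\cdot2.3^{-j}$.

The run of level 2 contains $p-5$ transitions. Control times spaced by $p+1$ drift through all phases, so infinitely many runs are entirely uncontrolled and we may take $j=p-5$. Control times at least $p$ apart affect at most one transition of a run, leaving $j\ge(p-6)/2$. ∎

**Table 1.** Activity levels of the first neuron. The weights are used only in the proof.

| Level | Interval | Preceded by | Followed by | Weight |
|---|---|---|---|---|
| 0 | [0, 0.0002] | 4, 5 | 2, 3, 4 | 0.01 |
| 1 | [0.038, 0.07] | 3 | 5 | 0.55 |
| 2 | [0.14, 0.20] | 0, 2 | 2, 3 | 0.55 |
| 3 | [0.21, 0.26] | 0, 2 | 1 | 1 |
| 4 | [0.50, 0.54] | 0 | 0, then 4 | 1 |
| 5 | [0.63, 0.73] | 1 | 0, then 2 or 3 | 1.1 |

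**Table 2.** Function values, accurate to $10^{-4}$.

| $y$ | $g(y)$ | $y$ | $g(y)$ | $y$ | $\ell(y)$ |
|---|---|---|---|---|---|
| 0 | 2.3709 | 0.63 | −0.9725 | 0.038 | −3.2314 |
| 0.20 | 2.0441 | 0.65 | −1.1586 | 0.07 | −2.5867 |
| 0.21 | 2.0155 | 0.73 | −1.8340 | 0.14 | −1.8153 |
| 0.26 | 1.8471 | 0.77 | −2.1185 | 0.26 | −1.0460 |
| 0.30 | 1.6773 | 0.84 | −2.5220 | 0.30 | −0.8473 |
| 0.50 | 0.2725 | 1 | −3.0618 | 0.54 | 0.1603 |
| 0.54 | −0.1035 | | | 0.63 | 0.5322 |
| | | | | 0.73 | 0.9946 |
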